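\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{parskip}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*)}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}

\title{Property (FA) for automorphism groups of free products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
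\maketitle

\begin{abstract}
We give short proofs of Andrew's sufficient conditions and necessary conditions for the automorphism group of a free product to have Property (FA). Two extremal arguments replace the case analysis in the first result, and a ping-pong argument replaces the presentations and length functions in the second. The only theorem about the automorphism group that we quote is the classical description of its generators.
\end{abstract}

\section{Introduction}

Following Serre \cite{Serre}, a group is said to have Property (FA) when it cannot act on a tree without fixing a point. Call a group an \emph{ascending union} if it is exhausted by a strictly increasing sequence of subgroups. By \cite[\S I.6.1, Theorem 15]{Serre}, Property (FA) fails precisely for non-trivial amalgams, groups mapping onto $\Z$, and ascending unions.

The property holds for finite groups and, when $n\geq3$, for $\SL(n,\Z)$ \cite{Serre} and $\Aut(F_n)$ \cite{Bogopolski,CullerVogtmann}. Varghese \cite{Varghese} established it for the automorphism group of a free product of four or more groups of order two. Leder \cite{Leder} then decided most free products of finite cyclic groups, leaving open those where one factor appears once and the others at least four times. Andrew \cite{Andrew} settled this case, for arbitrary finite factors. (Throughout, a free product has finitely many factors, all non-trivial, and appearances are counted up to isomorphism.)

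\begin{cor}[Andrew]
\label{cor:finite}
The automorphism group of a free product of finite groups has Property (FA) exactly when at most one factor appears once and every other factor appears at least four times.
\end{cor}

She deduces this from two theorems, both of which we reprove in full. One gives sufficient conditions:

\begin{restatable*}[Andrew]{thm}{sufficient}
\label{thm:sufficient}
Let $G=G_1*\dots*G_n$, where every $G_i$ has Property (FA). Then $\Aut(G)$ has Property (FA) provided all of the following hold:
\begin{enumerate}
\item at most one factor appears exactly once, and every other factor appears at least four times;
\item if $G_i$ appears exactly once, then $\Aut(G_i)$ has Property (FA);
\item if $G_i$ appears more than once, then $\Aut(G_i)$ has finite abelianisation and is not an ascending union.
\end{enumerate}
\end{restatable*}

The other says that each numbered condition is necessary:

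\begin{restatable*}[Andrew]{thm}{necessary}
\label{thm:necessary}
Let $G=G_1*\dots*G_n$, where every $G_i$ is freely indecomposable and not infinite cyclic. Each of the following prevents $\Aut(G)$ from having Property (FA):
\begin{enumerate}
\item some factor appears exactly two or three times, or two factors each appear exactly once;
\item some $G_i$ appears exactly once, and $\Aut(G_i)$ does not have Property (FA);
\item some $G_i$ appears more than once, and $\Aut(G_i)$ has infinite abelianisation or is an ascending union.
\end{enumerate}
\end{restatable*}

For finite factors only the conditions numbered (1) have any content, which gives Corollary~\ref{cor:finite}.

The proof of Theorem~\ref{thm:sufficient} in \cite{Andrew} checks that any two groups of partial conjugations share a fixed point. There are five cases when every factor is repeated. A factor appearing once adds eight more, together with a study of the actions of $H^{*m}\rtimes S_m$ on trees. More recently Chen, Zhang and Zhao \cite{CZZ} treated actions on $d$-dimensional CAT(0) spaces, for finitely generated factors each appearing at least $2d+2$ times. For trees their argument goes through the same five cases.

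We do not classify pairs. Instead we take the group of partial conjugations whose fixed subtree is \emph{farthest} from a suitable base point, and read off a common fixed point directly (Proposition~\ref{prop:repeated}). Partial conjugations of the factor appearing once are left out altogether. They are traded for inner automorphisms, which fix a point by a second extremal argument (Proposition~\ref{prop:inner}). Projecting a base point onto the fixed subtrees of commuting conjugates is an idea taken from Cornulier and Kar's work on wreath products \cite{CornulierKar}; commutation among conjugate generators was exploited earlier in \cite{CullerVogtmann}.

The difficult case of Theorem~\ref{thm:necessary} is that of three isomorphic factors. In \cite{Andrew} it is handled by deriving a presentation of $\Out(G)$ and twice extending an action, using Culler and Morgan's theorem on length functions \cite{CullerMorgan}. We recover the same splitting by asking which of three vertices of a Bass--Serre tree lies between the other two (Proposition~\ref{prop:three}). The remaining steps in Section~\ref{sec:necessary} follow Leder and Andrew.

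\begin{rem}
The arguments of Section~\ref{sec:sufficient} apply unchanged to $\R$-trees. So Theorem~\ref{thm:sufficient} also holds with (FA) replaced throughout by (F$\R$), the fixed point property for $\R$-trees. This is noted in \cite{Andrew} under the additional assumption that a factor appearing once is finitely generated.
\end{rem}

\section{Background}

\subsection{Actions on trees}

Groups act on the left. We view trees as metric spaces, so a fixed point may be the midpoint of an edge, and a \emph{subtree} is a non-empty closed connected subset. A subtree $S$ has a unique point nearest to any given point $o$, and every geodesic from $o$ to $S$ enters $S$ there. Two disjoint subtrees are joined by a unique segment meeting each in just one point, their \emph{bridge}; its length is the distance between them.

An element or subgroup is \emph{elliptic} if it fixes a point, in which case its fixed set is a subtree. Any other element is \emph{hyperbolic}: it translates along a unique line, its axis, on which its centraliser acts by translations. If $a$, $b$ and $ab$ are elliptic, then $\Fix(a)$ meets $\Fix(b)$. These facts are in \cite[\S\S I.6.4--6.5]{Serre}, and in \cite[\S1]{CullerMorgan} for $\R$-trees. We need two further standard observations.

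\begin{lem}
\label{lem:farthest}
Let $o$ be a point of a tree, $S$ a subtree, and $p$ the point of $S$ nearest to $o$. Then $p$ lies in every subtree $S'$ which meets $S$ and has $d(o,S')\leq d(o,S)$. In particular, pairwise intersecting subtrees have a common point whenever one of them is farthest from $o$.
\end{lem}
\begin{proof}
A geodesic from $o$ to a point of $S\cap S'$ enters $S'$ no later than it enters $S$, and then stays in $S'$.
\end{proof}

\begin{lem}
\label{lem:normalise}
If $H$ and $K$ are elliptic subgroups and $K$ normalises $H$, then $HK$ is elliptic.
\end{lem}
\begin{proof}
Take $o\in\Fix(K)$. As $K$ preserves $\Fix(H)$, it fixes the point of $\Fix(H)$ nearest to $o$.
\end{proof}

\subsection{Automorphisms of free products}

From now on $G=G_1*\dots*G_n$, with each factor freely indecomposable and not infinite cyclic. (This is automatic for factors with Property (FA).) An index $i$ is \emph{repeated} if $G_i$ appears more than once.

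The \emph{factor automorphisms} form the subgroup $\Fact(G)=\prod_i\Aut(G_i)$ of $\Aut(G)$. Once isomorphic factors are identified with a common model, permuting them gives a finite subgroup $\Perm(G)$ normalising $\Fact(G)$. Put
\[
W=\Fact(G)\rtimes\Perm(G).
\]
This is a direct product of groups $\Aut(H)\wr S_m=\Aut(H)^m\rtimes S_m$, one for each isomorphism type $H$ of factor, where $H$ appears $m$ times. It acts on the indices by $w(G_i)=G_{w(i)}$, and we write $W_j$ for the stabiliser of $j$.

For $b\in G_j$, let $\alpha_{i,b}$ be the automorphism which is $x\mapsto bxb^{-1}$ on $G_i$ and the identity on the other factors. If $i=j$ it lies in $W$. If $i\neq j$ it is called a \emph{partial conjugation}, and
\[
X_{ij}=\{\alpha_{i,b}: b\in G_j\}
\]
is a subgroup isomorphic to $G_j$.

\begin{thm}[Fouxe-Rabinovitch \cite{FR}; see also \cite{Gilbert}]
\label{thm:generators}
The group $\Aut(G)$ is generated by $W$ and the subgroups $X_{ij}$, $i\neq j$.
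\end{thm}

In particular every automorphism sends each factor to a conjugate of an isomorphic factor. Write $\ad(g)$ for the inner automorphism $x\mapsto gxg^{-1}$, so that $\varphi\ad(g)\varphi^{-1}=\ad(\varphi(g))$. Evaluating on each factor gives
\begin{align}
wX_{ij}w^{-1}&=X_{w(i)w(j)} &&\text{for } w\in W, \label{eq:conj}\\
[X_{ij},X_{kl}]&=1 &&\text{if } k\notin\{i,j\} \text{ and } l\neq i, \label{eq:comm}\\
\ad(b)&=\alpha_{1,b}\,\alpha_{2,b}\cdots\alpha_{n,b} &&\text{for } b\in G_j. \label{eq:inner}
\end{align}

\subsection{Characteristic subgroups}

Property (FA) passes to quotients, and we will use the following ones.

\begin{lem}
\label{lem:quotients}
The group $\Aut(G)$ maps onto $W$. It also maps onto $\Aut(G')$, where $G'$ is the free product of all the factors belonging to any chosen set of isomorphism types.
\end{lem}
\begin{proof}
All the generators in Theorem~\ref{thm:generators} descend to the quotient $G_1\times\dots\times G_n$ of $G$. There the partial conjugations act trivially and $W$ acts faithfully, which gives the first map.

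The normal closure $N$ of the factors omitted from $G'$ is characteristic, so $\Aut(G)$ acts on $G/N\cong G'$. Every automorphism of $G'$ arises, since it extends to $G$ by the identity on the omitted factors.
\end{proof}

\subsection{Bass--Serre theory}

Let $\mathcal T$ be the graph with a vertex for each $g\in G$ and for each coset $gG_i$, and with edges joining $g$ to $gG_1,\dots,gG_n$. By the normal form theorem for free products it is a tree. The group $G$ acts on it with trivial edge stabilisers, so the stabiliser $gG_ig^{-1}$ of the vertex $gG_i$ fixes no other point. We therefore regard the conjugates of the factors as vertices of $\mathcal T$, on which $G$ acts by conjugation. For $n\geq2$ this action has no global fixed point.

\section{Sufficient conditions}
\label{sec:sufficient}

\sufficient

Throughout this section, assume these hypotheses and let $\Aut(G)$ act on a tree. The subgroups $X_{ij}$ and $\ad(G_j)$ are images of $G_j$, so they are elliptic. We begin by showing that $W$ is elliptic too. This follows from \cite[Theorem 1.1]{CornulierKar}, but the part of their argument that we need is short enough to include.

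\begin{lem}
\label{lem:twin}
Let $A\leq\Aut(G)$ have finite abelianisation and not be an ascending union. If $A$ commutes with one of its conjugates, then $A$ is elliptic.
\end{lem}
\begin{proof}
If $A$ contained a hyperbolic element, so would the conjugate. Then $A$ would act by translations on the axis of the latter element, and hence trivially, as its abelianisation is finite. This is absurd. So all elements of $A$ are elliptic, and their fixed subtrees meet pairwise.

Choose a point $o$ and set $\rho(a)=d(o,\Fix(a))$. Lemma~\ref{lem:farthest} gives $\rho(ab)\leq\max\{\rho(a),\rho(b)\}$, so the sets $\{a\in A:\rho(a)\leq r\}$, for $r\geq0$, are subgroups. Since $A$ is not an ascending union, $\rho$ must attain a maximum. By Lemma~\ref{lem:farthest} again, $A$ fixes a point.
\end{proof}

\begin{prop}
\label{prop:W}
The subgroup $W$ is elliptic.
\end{prop}
\begin{proof}
If $i$ is repeated, $\Aut(G_i)$ commutes with a conjugate $\Aut(G_k)$, and is elliptic by Lemma~\ref{lem:twin}. Otherwise it is elliptic by hypothesis. Applying Lemma~\ref{lem:normalise} to these commuting subgroups in turn, and then to the finite group $\Perm(G)$, gives the result.
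\end{proof}

Call a pair $(i,j)$ of distinct indices \emph{admissible} if $i$ is repeated. Let $\Lambda$ be the subgroup generated by $W$ and the $X_{ij}$ with $(i,j)$ admissible.

\begin{prop}
\label{prop:repeated}
The subgroup $\Lambda$ is elliptic.
\end{prop}
\begin{proof}
Take $o\in\Fix(W)$. If no pair is admissible we are done. Otherwise choose an admissible $(i,j)$ with $\Fix(X_{ij})$ as far from $o$ as possible, and let $p$ be the point of $\Fix(X_{ij})$ nearest to $o$. We show that $\Lambda$ fixes $p$, using three observations.
\begin{enumerate}[label=(\alph*)]
\item If $(k,l)$ is admissible and $X_{kl}$ equals or commutes with $X_{ij}$, then $X_{kl}$ fixes $p$. Indeed the two fixed subtrees meet by Lemma~\ref{lem:normalise}, so Lemma~\ref{lem:farthest} applies.
\item If $w\in W$ and $wX_{ij}w^{-1}$ fixes $p$, then $w$ fixes $p$. Indeed $w^{-1}p$ lies in $\Fix(X_{ij})$ and is as close to $o$ as $p$ is.
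\item If $(k,l)$ is admissible, some $w\in W$ sends each repeated index among $k,l$ outside $\{i,j\}$, because repeated factors appear at least four times. Then $w(k)\notin\{i,j\}$ and $w(l)\neq i$; the latter holds for unrepeated $l$ too, since $i$ is repeated. By \eqref{eq:conj}, \eqref{eq:comm} and (a), $wX_{kl}w^{-1}$ fixes $p$.
\end{enumerate}

For $w\in W_j$, the group $wX_{ij}w^{-1}=X_{w(i)j}$ equals or commutes with $X_{ij}$. So $W_j$ fixes $p$, by (a) and (b). If $j$ is not repeated then $W_j=W$. If $j$ is repeated then $W_j$ is a maximal subgroup of $W$, since $W$ acts as the full symmetric group on the orbit of $j$. Applying (c) to $(i,j)$ itself, and then (b), gives an element of $W\setminus W_j$ fixing $p$. Either way, $W$ fixes $p$.

It now follows from (c) that $X_{kl}$ fixes $p$ for every admissible $(k,l)$.
\end{proof}

When every index is repeated, $\Lambda=\Aut(G)$ and the theorem is already proved. The next proposition takes care of a factor appearing once.

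\begin{prop}
\label{prop:inner}
The subgroup $\Inn(G)$ is elliptic.
\end{prop}
\begin{proof}
Let $T_i=\Fix(\ad(G_i))$, and choose $i,j$ maximising $D=d(T_i,T_j)$. If $D=0$ then Lemma~\ref{lem:farthest} gives a point common to $T_1,\dots,T_n$, as required. Suppose $D>0$. At most one index is not repeated, so we may assume that $i$ is repeated, and pick $k\notin\{i,j\}$ with $G_k\cong G_i$. The permutation exchanging $G_i$ and $G_k$ shows that $d(T_k,T_j)=D$.

Let $m_i$ and $m_k$ be the midpoints of the bridges from $T_j$ to $T_i$ and to $T_k$. As $m_i\notin T_j$, its orbit under $\ad(G_j)$ has more than one point. So there is $b\in G_j$, possibly trivial, with $\ad(b)m_i\neq m_k$. The bridges from $T_j$ to $\ad(b)T_i$ and to $T_k$ then have length $D$ and different midpoints. They either leave $T_j$ at different points, or leave it together and separate after a distance less than $D/2$. In both cases
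\[
d(\ad(b)T_i,\,T_k)>D.
\]
But $\alpha_{i,b}$ sends $G_i$ to $bG_ib^{-1}$ and preserves $G_k$, so it sends $T_i$ to $\ad(b)T_i$ and preserves $T_k$. Hence $d(T_i,T_k)>D$, contradicting the choice of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
By Propositions~\ref{prop:repeated} and \ref{prop:inner} and Lemma~\ref{lem:normalise}, the subgroup $\Inn(G)\Lambda$ is elliptic. At most one term on the right of \eqref{eq:inner} lies outside $\Lambda$, so this subgroup contains every partial conjugation. By Theorem~\ref{thm:generators} it is all of $\Aut(G)$.
\end{proof}

\section{Necessary conditions}
\label{sec:necessary}

\necessary

Parts (2) and (3) can be seen in the quotient $W$, so we take them first.

\begin{prop}
\label{prop:wreath}
In cases (2) and (3), $W$ does not have Property (FA).
\end{prop}
\begin{proof}
Put $A=\Aut(G_i)$, and let $G_i$ appear $m$ times, so that $W$ maps onto $A\wr S_m$. In case (2) this quotient is $A$ itself. If $A$ is an ascending union of subgroups $A_r$, then $A\wr S_m$ is an ascending union of the $A_r\wr S_m$.

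Suppose finally that the abelianisation $B$ of $A$ is infinite. Multiplying coordinates maps $A\wr S_m$ onto $B$. Embed a countably infinite subgroup of $B$ in a countable divisible abelian group. By divisibility the embedding extends to a homomorphism on $B$, so $B$ has a countably infinite quotient. This quotient maps onto $\Z$ if it is finitely generated, and is an ascending union if it is not.
\end{proof}

For part (1) we need actions when $G$ has just two or three factors. The first argument is essentially that of \cite[\S3]{Leder}.

\begin{prop}
\label{prop:two}
If $n=2$ then $\Aut(G)$ does not have Property (FA).
\end{prop}
\begin{proof}
Each vertex $g\in G$ of $\mathcal T$ has valence two. Forgetting these vertices leaves a tree whose vertices are the conjugates of $G_1$ and $G_2$, and whose edges are the pairs $\{gG_1g^{-1},gG_2g^{-1}\}$. Both $\Inn(G)$ and $W$ permute these vertices and edges, and by \eqref{eq:inner} and Theorem~\ref{thm:generators} they generate $\Aut(G)$. So $\Aut(G)$ acts on the tree, and already $\Inn(G)$ fixes no point.
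\end{proof}

The amalgam below is the preimage of the splitting of $\Out(G)$ found in \cite{Leder,Andrew}; compare \cite{CollinsGilbert} for non-isomorphic factors. We verify it by the classical ping-pong method \cite[\S III.12]{LyndonSchupp}.

\begin{prop}
\label{prop:three}
If $n=3$ and the factors are isomorphic, then $\Aut(G)$ is a non-trivial amalgam.
\end{prop}
\begin{proof}
Set
\[
U=\Inn(G)W,\qquad E=\Inn(G)W_3,\qquad V=X_{13}X_{23}E.
\]
Here $V$ is a subgroup, because $X_{13}$ and $X_{23}$ commute and $W_3$ normalises their product. By \eqref{eq:inner} we have $X_{23}\subseteq X_{13}E$, so $V=X_{13}E$. All the $X_{ij}$ are conjugate under $W$, so $U$ and $V$ generate $\Aut(G)$. We show that the resulting surjection $U*_EV\to\Aut(G)$ is injective.

Each automorphism $\varphi$ determines a triple $(\varphi(G_1),\varphi(G_2),\varphi(G_3))$ of distinct vertices of $\mathcal T$. Let $\Omega$ be the set of $\varphi$ for which the third vertex lies between the other two. No element of $U$ is in $\Omega$, since its three vertices have a common neighbour.

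For $u=\ad(g)w\in U$, the triple of $\varphi u$ is that of $\varphi$, reordered by $w$ and translated by $\varphi(g)$. Hence $\Omega E=\Omega$. Also, at most one of three distinct vertices lies between the other two, so
\begin{equation}
\label{eq:ping}
\varphi\in\Omega,\ u\in U\setminus E\quad\Longrightarrow\quad\varphi u\notin\Omega.
\end{equation}
If $\varphi\notin\Omega$, the geodesics from $\varphi(G_3)$ to $\varphi(G_1)$ and to $\varphi(G_2)$ begin with the same edge. For $1\neq c\in G_3$, passing from $\varphi$ to $\varphi\alpha_{1,c}$ translates the first vertex by $\varphi(c)$ and leaves the others alone. Since $\varphi(c)$ fixes the vertex $\varphi(G_3)$ but no edge, the two geodesics now begin with different edges. That is, $\varphi\alpha_{1,c}\in\Omega$. As $V=X_{13}E$ and $\Omega E=\Omega$, we get
\begin{equation}
\label{eq:pong}
\varphi\notin\Omega,\ v\in V\setminus E\quad\Longrightarrow\quad\varphi v\in\Omega.
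\end{equation}

Up to multiplication on either side by elements of $U$, an element of $U*_EV$ outside $U$ has the form $v_1u_1v_2\cdots u_{r-1}v_r$, with $r\geq1$, $v_s\in V\setminus E$ and $u_s\in U\setminus E$. Starting from $1\notin\Omega$ and applying \eqref{eq:pong} and \eqref{eq:ping} alternately, we see that the image of this word lies in $\Omega$, and so not in $U$. The kernel is therefore contained in $U$, and hence trivial.

Finally, $U\neq E$ because $W$ does not preserve the conjugacy class of $G_3$, and $V\neq E$ because $\alpha_{1,c}\in\Omega$ for $1\neq c\in G_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
In case (1), let $G'$ be the free product of the two or three factors in question. Then $\Aut(G')$ does not have Property (FA), by Proposition~\ref{prop:two} or \ref{prop:three}. In cases (2) and (3) the same is true of $W$, by Proposition~\ref{prop:wreath}. By Lemma~\ref{lem:quotients} these groups are quotients of $\Aut(G)$.
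\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrew}
N.~Andrew, \emph{Serre's Property (FA) for automorphism groups of free products}, arXiv:1907.07022 (2019).

\bibitem{Bogopolski}
O.~V.~Bogopolski, \emph{Arboreal decomposability of groups of automorphisms of a free group}, Algebra i Logika \textbf{26} (1987), 131--149.

\bibitem{CZZ}
Q.~Chen, Q.~Zhang and D.~Zhao, \emph{Fixed points for actions of automorphism groups of free products on CAT(0) spaces}, arXiv:2611.33876 (2026).

\bibitem{CollinsGilbert}
D.~J.~Collins and N.~D.~Gilbert, \emph{Structure and torsion in automorphism groups of free products}, Quart. J. Math. Oxford (2) \textbf{41} (1990), 155--178.

\bibitem{CornulierKar}
Y.~Cornulier and A.~Kar, \emph{On Property (FA) for wreath products}, J. Group Theory \textbf{14} (2011), 165--174; arXiv:1004.2582.

\bibitem{CullerMorgan}
M.~Culler and J.~W.~Morgan, \emph{Group actions on $\R$-trees}, Proc. London Math. Soc. (3) \textbf{55} (1987), 571--604.

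\bibitem{CullerVogtmann}
M.~Culler and K.~Vogtmann, \emph{A group-theoretic criterion for property FA}, Proc. Amer. Math. Soc. \textbf{124} (1996), 677--683.

\bibitem{FR}
D.~I.~Fouxe-Rabinovitch, \emph{\"Uber die Automorphismengruppen der freien Produkte I, II}, Mat. Sbornik N.S. \textbf{8} (1940), 265--276, and \textbf{9} (1941), 183--220.

\bibitem{Gilbert}
N.~D.~Gilbert, \emph{Presentations of the automorphism group of a free product}, Proc. London Math. Soc. (3) \textbf{54} (1987), 115--140.

\bibitem{Leder}
N.~Leder, \emph{Serre's Property FA for automorphism groups of free products}, arXiv:1810.06287 (2018).

\bibitem{LyndonSchupp}
R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Serre}
J.-P.~Serre, \emph{Trees}, Springer Monographs in Mathematics, Springer, 2003.

\bibitem{Varghese}
O.~Varghese, \emph{The automorphism group of the universal Coxeter group}, arXiv:1805.06748 (2018).

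\end{thebibliography}

\end{document}
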